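\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\underline{\mathrm{R}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}\newcommand{\Gb}{\mathbf G}\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}\newcommand{\Pb}{\mathbf P}\newcommand{\Sb}{\mathbf S}
\newcommand{\Ub}{\mathbf U}\newcommand{\V}{\mathbf V}\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}\newcommand{\Z}{\mathbf Z}
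\newcommand{\e}{\mathbf e}\newcommand{\x}{\mathbf x}
\newcommand{\N}{\mathcal N}

\title{Deterministic Low-Rank Approximation and Regression\\ are as Hard as Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Randomized sketching solves low-rank approximation and regression to relative error without computing the large matrix products used by classical methods. We prove that deterministic algorithms cannot avoid these products. Our bounds hold for all algorithms that use real arithmetic, square roots and comparisons, with unrestricted access to the input.

Up to a logarithmic factor and an additive term, deterministically finding a constant factor rank-$k$ approximation to an $m\times n$ matrix costs at least the border rank of $m\times k\times n$ matrix multiplication. For $n\times d$ matrices, multiple-response regression to \emph{any} finite factor and leverage score estimation have the same exponent as forming the normal equations. So does approximating the smallest singular value, or merely testing whether it is zero. If the matrix multiplication exponent $\omega$ exceeds $2$, randomization therefore gives a polynomial speedup for each of these problems, and for the last test it does so with zero error.

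Our main tool is a lifting theorem. Close to a generic low-rank matrix, a deterministic algorithm that is faster than matrix multiplication acts as a linear sketch: it cannot see an entire subspace of perturbations, of small codimension. This turns lower bounds on sketch size into lower bounds on running time.
\end{abstract}

\section{Introduction}

Many of the fastest algorithms in numerical linear algebra begin by compressing their input with a random linear map. A basic example is \emph{low-rank approximation}. Given $\A\in\R^{m\times n}$ and a rank $k$, one wants a matrix $\Ub$ with few columns such that
\begin{equation}\label{eq:lra}
\norm{\A-\Pb_{\Ub}\A}_F\le C\cdot\norm{\A-\A_k}_F,
\end{equation}
where $\Pb_{\Ub}$ projects onto the column span of $\Ub$ and $\A_k$ is a best rank-$k$ approximation. If $\Sb$ is a subsampled randomized Hadamard transform with $O(k\log^2 n)$ columns, then $\Ub=\A\Sb$ satisfies \eqref{eq:lra} with $C=2$ with good probability, and takes $O(mn\log n)$ time to compute, whatever the value of $k$ \cite{Sar06,BG13}. Deterministic methods such as Frequent Directions \cite{GLPW16} achieve the same guarantee, but their cost grows with $k$ at least as fast as that of multiplying $\A$ by an $n\times k$ matrix. Overdetermined regression is similar: sketching avoids the product $\A^T\A$ \cite{Sar06,CW13}, while the known deterministic methods pay for a product of this shape.

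Bhattacharjee, Dexter, Musco, Ray, Sachdeva and Woodruff \cite{BDM24} single out the gap between randomized and deterministic linear algebra as a central open problem. They narrow it for \emph{additive} error using expander graphs; see also \cite{FLZ19,IV26}. For \emph{relative} error, the known separations restrict how the input is accessed, for example to a few entries, linear measurements or matrix-vector products. They do not bound the running time of an algorithm that reads all of $\A$ and computes freely with it. We study the unrestricted question:
\begin{center}
\emph{Can deterministic algorithms match the running times that sketching achieves\\ for relative error problems?}
\end{center}

\subsection{Our Results}

We show that they cannot, unless $\omega=2$. An \emph{algorithm} in this paper is an algebraic computation tree: it uses real arithmetic, square roots and comparisons, and its \emph{cost} is its worst-case number of operations. Our bounds are unconditional and are stated in terms of $\MM(m,k,n)$, the border rank of multiplying an $m\times k$ matrix by a $k\times n$ matrix. For each fixed polynomial shape, border rank has the same exponent as the arithmetic cost of the product. Table~\ref{tab:results} gives a summary.

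\begin{restatable}[Low-Rank Approximation]{theorem}{thmLRA}\label{thm:lra}
Fix $\eta>0$. Let $2\le k\le\ell\le m/9$, $k\le n/2$ and $C\ge1$. Suppose that for every $\A\in\R^{m\times n}$, a deterministic algorithm outputs $\Ub\in\R^{m\times\ell}$ with
$\norm{\A-\Pb_{\Ub}\A}_2\le C\norm{\A-\A_k}_F$. Then its cost is at least
\[
\Omega\left(\frac{\MM(m,k,n)}{C^2\log(mn)}\right)-O\left(m\ell^{\omega-1+\eta}\right).
\]
\end{restatable}

The guarantee in Theorem~\ref{thm:lra} is weaker than relative error in either the Frobenius or the spectral norm. The algorithm may use more than $k$ columns, and it need not compute the projection or report its error. So the theorem covers rank-$k$ factorization, principal component analysis and column subset selection.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Problem}&\textbf{Factor}&\textbf{Randomized Cost}&\textbf{Deterministic Lower Bound}\\\hline
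Low-rank approximation \eqref{eq:lra}&constant&$mn$ \cite{BG13}&$\MM(m,k,n)$ (Thm \ref{thm:lra})\\\hline
Regression, $d$ responses&any&$nd+d^\omega$ \cite{Sar06,CW13}&$\MM(n,d,d)$ (Thm \ref{thm:reg})\\\hline
Leverage scores&constant&$nd+d^\omega$ \cite{DMMW12}&$\MM(n,d,d)$ (Thm \ref{thm:lev})\\\hline
Testing $\sigma_{\min}(\A)>0$&--&$nd+d^\omega$, zero error&$\MM(n,d,d)$ (Thm \ref{thm:rank})\\\hline
\end{tabular}
\caption{Summary of results, omitting subpolynomial factors and the additive terms in the theorems. The last three rows concern $n\times d$ matrices with $n\ge d$. Their lower bounds are matched in the exponent by computing with $\A^T\A$.}\label{tab:results}
\end{table}

Theorem~\ref{thm:lra} follows from a general statement about fast algorithms. It concerns an algorithm that is given $\X$, $\Y$ and a small perturbation $\X\Y+t\E$ of their product.

\begin{restatable}[Fast Deterministic Algorithms are Linear Sketches]{theorem}{thmLift}\label{thm:lift}
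Consider a deterministic algorithm of cost $T$ with inputs $\X\in\R^{m\times p}$, $\Y\in\R^{p\times n}$ and $\Z\in\R^{m\times n}$. Let $\mathcal O$ be any nonempty open set of triples of these shapes. There exist $(\X_0,\Y_0,\E_0)\in\mathcal O$, a computation path, and a linear subspace $\N\subseteq\R^{m\times n}$ of codimension
\[
r=O\left(\frac{T\log(2mn)}{\MM(m,p,n)}\right)\cdot mn
\]
with the following property. For every $\E\in\E_0+\N$ and all sufficiently small $t>0$, the input $(\X_0,\Y_0,\X_0\Y_0+t\E)$ follows this path. Each value computed on the path either is zero on all these inputs, or equals $(a+o(1))t^v$ as $t\to0$, where $a\neq0$ and $v\in\mathbb Q$ do not depend on $\E$.
\end{restatable}

Thus, to leading order, the algorithm cannot distinguish $\E_0$ from any $\E$ that agrees with it on $r$ linear measurements. The essential point is that this holds on the whole affine space $\E_0+\N$, arbitrarily far from $\E_0$. (How small $t$ must be depends on $\E$.) A subspace of small codimension contains a matrix that is nearly a single spike. Adding a large multiple of it creates a singular direction that the algorithm misses, which gives Theorem~\ref{thm:lra}.

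\medskip
\noindent\textbf{Tall Matrices.} The same method gives bounds with the optimal exponent for two more applications of sketching. The first holds however poor the approximation factor is.

\begin{restatable}[Multiple-Response Regression]{theorem}{thmReg}\label{thm:reg}
Let $n\ge d\ge2$ and let $C=C(n,d)$ be finite. Suppose that for all $\A,\B\in\R^{n\times d}$, a deterministic algorithm outputs $\widetilde\W$ with
$\norm{\A\widetilde\W-\B}_F\le C\min_{\W}\norm{\A\W-\B}_F$. Then its cost is $\Omega(\MM(n,d,d)/\log n)$.
\end{restatable}

\begin{restatable}[Leverage Scores]{theorem}{thmLev}\label{thm:lev}
Let $d\ge2$, $C\ge1$ and $n\ge8C^2d$. A deterministic algorithm that estimates all leverage scores of every $\A\in\R^{n\times d}$ to within a factor $C$ has cost $\Omega(\MM(n,d,d)/\log n)$.
\end{restatable}

\noindent\textbf{Problems with Checkable Answers.} One might suspect that randomness helps only because the answers above are expensive to check. Our last bound shows otherwise. Full column rank is certified by $d$ independent rows, and rank deficiency by a null vector. Either certificate can be checked in $O(nd)+d^{\omega+o(1)}$ time, and either can be found quickly with randomness.

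\begin{restatable}[Smallest Singular Value]{theorem}{thmRank}\label{thm:rank}
Let $n\ge d\ge2$. A deterministic algorithm that decides whether $\A\in\R^{n\times d}$ has full column rank has cost at least $\Omega(\MM(n,d,d))-O(nd)$. The same holds, for any finite $C$, for estimating $\sigma_{\min}(\A)$ to within a factor $C$, and for finding $\x\ne\mathbf 0$ with $\norm{\A\x}_2\le C\sigma_{\min}(\A)\norm{\x}_2$.
\end{restatable}

Because certificates are cheap here, we cannot argue from the correctness of one computation path. We instead sum an Euler characteristic over all paths.

\subsubsection{Separating Randomized from Deterministic Algorithms}

Combining our bounds with known randomized algorithms gives the following.

\begin{restatable}[Polynomial Separations]{corollary}{corSep}\label{cor:sep}
Suppose that $\omega>2$.
\begin{enumerate}
\item Fix $\kappa\in(6/\omega-2,1)$ and let $k=\lceil n^\kappa\rceil$. For $n\times n$ matrices, guarantee \eqref{eq:lra} with $C=2$ and $O(k\log^2n)$ columns has randomized cost $O(n^2\log n)$ and deterministic cost at least $n^{(2+\kappa)\omega/3-o(1)}$. This exponent exceeds $2$ and tends to $\omega$ as $\kappa\to1$.
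\item For $n=\lceil d^{\omega-1}\rceil$, regression and leverage score estimation with $C=2$, and testing full column rank, have randomized cost $(nd)^{1+o(1)}$ and deterministic cost at least $(nd)^{(\omega+1)/3-o(1)}$. The randomized rank test never errs, and its cost is in expectation.
\end{enumerate}
If $\omega=2$, the problems in the second item have deterministic cost $(nd)^{1+o(1)}$ for all $n\ge d$.
\end{restatable}

It is now known that $\omega\le9/4$ \cite{Ope26a}. A later preprint \cite{Ope26b}, as reported in \cite{Che26}, claims that equality holds. We have not checked that claim, and none of our proofs use it. If it is correct, the two lower bounds above become $n^{9/4-\delta}$, for any $\delta>0$ and suitable $\kappa$, and $(nd)^{13/12-o(1)}$.

\medskip
\noindent\textbf{Scope.} Our hard inputs can be scaled to have bounded entries, but they are extremely ill-conditioned. The results concern costs that are independent of the condition number, as the sketching bounds are. They are not bit complexity bounds. We do not settle the question in \cite{BDM24} about the \emph{largest} singular value, and Theorem~\ref{thm:reg} does not cover a single response vector. See Section~\ref{sec:conclusion}.

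\subsubsection{Relation to Matrix Product Verification and Other Lower Bounds}

The closest earlier result is due to Chen \cite{Che26}. Answering a question from \cite{BKL92}, Chen proves that deterministically verifying $\Z=\X\Y$ over the reals costs at least a constant times the border rank of the product. This already shows that it is hard to compute the exact rank, to construct a subspace embedding, or to estimate $\norm{\A-\A_k}_F$, since each reveals whether a residual vanishes. Condition estimation is related to verification in a similar way \cite{DDM01}.

Chen's theorem does not appear to imply our bounds. A low-rank approximation or a regression solution does not reveal whether its residual is zero, and finding out is the verification problem itself. Theorem~\ref{thm:lift} supplies the missing step, and the Euler characteristic argument does so for Theorem~\ref{thm:rank}. We share with \cite{Che26} the idea of recovering matrix multiplication as a limit of derivatives of the values on a path. The last part of our proof of Theorem~\ref{thm:rank} is a version of Chen's perturbed minimization, with saddle points in place of minima.

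Lower bounds for decision trees relative to matrix multiplication go back to Lickteig \cite{Lic90}, and the Euler characteristic was used for decision trees by Yao \cite{Yao95}. Theorem~\ref{thm:lift} is analogous to the reduction of turnstile streaming algorithms to linear sketches \cite{LNW14}, though the proofs are unrelated. The spike argument is from Cohen, Dahmen and DeVore \cite{CDD09}. In the matrix-vector query model, a separation for solving linear systems to small backward error was recently given in \cite{DMMM26}.

\subsection{Road Map}

Section~\ref{sec:prelim} defines the model and states the standard facts that we use. Section~\ref{sec:lift} proves Theorem~\ref{thm:lift}, and Section~\ref{sec:apps} derives Theorems~\ref{thm:lra}, \ref{thm:reg} and \ref{thm:lev} from it. Section~\ref{sec:rank} proves Theorem~\ref{thm:rank}, and Section~\ref{sec:sep} proves Corollary~\ref{cor:sep}.

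\section{Notation and Preliminaries}\label{sec:prelim}

\noindent\textbf{Matrices.} We write $\norm{\cdot}_2$ and $\norm{\cdot}_F$ for the spectral and Frobenius norms, $\langle\cdot,\cdot\rangle$ for the entrywise inner product, and $\e_i$ for a standard basis vector. The leverage scores of $\A$ are the diagonal entries of $\Pb_{\A}$. They sum to the rank of $\A$. All our hard inputs have the form
\begin{equation}\label{eq:gadget}
\M(\X,\Y,\Z)=\begin{bmatrix}\I_p&\Y\\\X&\Z\end{bmatrix}
=\begin{bmatrix}\I_p\\\X\end{bmatrix}\begin{bmatrix}\I_p&\Y\end{bmatrix}
+\begin{bmatrix}\mathbf0&\mathbf0\\\mathbf0&\Z-\X\Y\end{bmatrix}.
\end{equation}
Note that
\begin{equation}\label{eq:schur}
\M(\X,\Y,\Z)\begin{bmatrix}-\Y\\\I\end{bmatrix}=\begin{bmatrix}\mathbf0\\\Z-\X\Y\end{bmatrix}.
\end{equation}

\noindent\textbf{Model of Computation.} For each input size, an algorithm is a finite rooted tree. The input entries are the first \emph{registers}. A computation node creates a register equal to a real constant, or to a sum, difference, product, reciprocal or square root of earlier registers. A branching node has three children, selected by the sign of a register. A leaf names the output registers. Each operation must be defined on every input that reaches it. The cost is the depth of the tree. Any program that uses these operations and halts within $T$ steps unrolls into a tree of depth at most $T$.

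\medskip
\noindent\textbf{Border Rank.} The rank of a trilinear form is the least number of products of three linear forms, one in each argument, that sum to it. Its border rank is the least $\rho$ such that it is a limit of real forms of rank at most $\rho$. Border rank is subadditive and does not increase under linear substitutions or limits. We identify a bilinear map $\beta$ with the form $\langle\zeta,\beta(\xi,\eta)\rangle$. The quantity $\MM(m,p,n)$ is symmetric and monotone in its arguments. By block multiplication, it changes by at most a constant factor when they do. Bini's theorem \cite[Chapter 15]{BCS97} gives
\begin{equation}\label{eq:bini}
\MM(m,p,n)\ge(mpn)^{\omega/3}.
\end{equation}
For a $d\times d$ matrix of any rank, one can deterministically find a column basis and the kernel, and solve $d$ consistent linear systems, in $d^{\omega+o(1)}$ operations \cite{IMH82}.

\medskip
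\noindent\textbf{Semialgebraic Functions.} Sets and functions defined by first-order formulas over $\R$ are semialgebraic, and a semialgebraic family of nonempty sets has a semialgebraic choice function \cite{vdD98}. The leaf reached by an algorithm and the values of its registers are semialgebraic functions of the input. We use Puiseux's theorem with parameters in the following generic form.

\begin{fact}[Generic Puiseux expansion \cite{Paw84}]\label{fact:puiseux}
Let $\Theta$ be a nonempty open box, and let finitely many semialgebraic functions $f:\Theta\times(0,t_0)\to\R$ be given. There are a nonempty open box $\Theta'\subseteq\Theta$, an integer $q\ge1$ and $s_0>0$ such that, on $\Theta'\times(0,s_0)$, each $f(\theta,s^q)$ either is identically zero or equals $s^vK(\theta,s)$. Here $v\in\mathbb Z$, and $K$ is analytic and nowhere zero on $\Theta'\times(-s_0,s_0)$.
\end{fact}

In particular, a function with finitely many values is constant there.

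\medskip
\noindent\textbf{Euler Characteristic.} The following is needed only in Section~\ref{sec:rank}.

\begin{fact}[{\cite[Chapter 4]{vdD98}}]\label{fact:euler}
There is an integer-valued function $\chi$ on semialgebraic sets that is additive on disjoint unions, is invariant under semialgebraic bijections, and has $\chi(\R^j)=(-1)^j$. If $f:S\to S'$ is semialgebraic, then the sets $S'_j=\{y:\chi(f^{-1}(y))=j\}$ are semialgebraic, finitely many are nonempty, and $\chi(S)=\sum_jj\cdot\chi(S'_j)$.
\end{fact}

By triangulation, $\chi$ is the usual homotopy invariant Euler characteristic on compact sets. So it equals $1$ on a nonempty compact convex semialgebraic set.

\section{From Algorithms to Linear Sketches}\label{sec:lift}

We now prove Theorem~\ref{thm:lift}. The idea is to track the leading coefficient in $t$ of every register, as a function of $\E$. Since $\E=(\Z-\X\Y)/t$, any dependence on $\E$ shows up in the derivatives of the register as a piece of the product $\X\Y$. A fast algorithm can afford only a small piece. So the Jacobian of the leading coefficients, and the Hessian of a suitable combination of them, share a large kernel. A classical lemma shows that the coefficients are locally constant along this kernel, and polynomiality extends this to the whole affine space.

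\medskip
\noindent\textbf{Section Roadmap.} Section~\ref{sec:tools} proves three lemmas, and Section~\ref{sec:liftproof} combines them.

\subsection{Derivatives, Partial Products and Hessians}\label{sec:tools}

A \emph{smooth program} at a point is a sequence of registers without branching. Each is an input, an affine combination of earlier registers, a product of two earlier registers, or a univariate function of an earlier register that is $C^3$ near the value to which it is applied. Steps of the last two kinds are \emph{nonlinear}. Our first lemma is a local form of the Baur--Strassen theorem \cite{BS83}.

\begin{lemma}[Derivatives have Low Rank]\label{lem:deriv}
Let $g$ be the vector of registers of a smooth program with $T$ nonlinear steps. At the given point and for any fixed vector $c$, the trilinear form
\[
(x,y,(z,\gamma))\mapsto\langle c,D^3g[x,y,z]\rangle+\langle\gamma,D^2g[x,y]\rangle
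\]
has rank at most $6T$.
\end{lemma}
\begin{proof}
Using $4uv=(u+v)^2-(u-v)^2$, we may assume that there are at most $2T$ nonlinear steps, all of the form $u_j=\varphi_j(b_j)$. Here $b_j$ is affine in the inputs and in $u_1,\dots,u_{j-1}$. Let $\lambda_j=Db_j$, a linear form. By the chain rule,
\[
D^2u_j[x,y]=\varphi_j'\,D^2b_j[x,y]+\varphi_j''\,\lambda_j(x)\lambda_j(y).
\]
By induction, all second derivatives are linear combinations of the forms $\lambda_i(x)\lambda_i(y)$. Next,
\begin{align*}
D^3u_j[x,y,z]={}&\varphi_j'\,D^3b_j[x,y,z]+\varphi_j'''\,\lambda_j(x)\lambda_j(y)\lambda_j(z)\\
&+\varphi_j''\left(\lambda_j(x)D^2b_j[y,z]+\lambda_j(y)D^2b_j[x,z]+\lambda_j(z)D^2b_j[x,y]\right).
\end{align*}
By a second induction, every linear combination of third derivatives of registers has the form
\[
\sum_{i\le2T}\Big(\alpha_i(x)\lambda_i(y)\lambda_i(z)+\lambda_i(x)\beta_i(y)\lambda_i(z)+\lambda_i(x)\lambda_i(y)\delta_i(z)\Big)
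\]
for linear forms $\alpha_i,\beta_i,\delta_i$. The term $\langle\gamma,D^2g[x,y]\rangle$ only adds a linear form in $\gamma$ to each $\delta_i$.
\end{proof}

\begin{lemma}[Partial Products]\label{lem:partial}
Let $L$ be a linear map of rank $r$ on $\R^{m\times n}$. If the bilinear map $(\xi,\eta)\mapsto L(\xi\eta)$ on $\R^{m\times p}\times\R^{p\times n}$ has border rank at most $\rho$, then $r\cdot\MM(m,p,n)=O(\rho\cdot mn\log(2mn))$.
\end{lemma}
\begin{proof}
Assume $r\ge1$, and give position $(i,j)$ the weight $in+j$. These weights are distinct. By Gaussian elimination we may assume that $L$ consists of $r$ linear forms, whose lowest weight terms are at distinct positions and have coefficient $1$. Multiply row $i$ of $\xi$ by $\tau^{in}$ and column $j$ of $\eta$ by $\tau^j$. Divide each output by its lowest power of $\tau$, and let $\tau\to0$. The limit computes the entries of $\xi\eta$ in a set of $r$ positions, and has border rank at most $\rho$.

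The same is true of every cyclic shift of this set in the rows and columns. A uniformly random shift contains a given position with probability $r/(mn)$. By a union bound, some $\lceil(mn/r)\ln(2mn)\rceil$ shifts cover all positions. Assign each position to one shift that contains it, and use subadditivity.
\end{proof}

The next lemma is classical; see Hartman and Nirenberg \cite{HN59}. We include its short proof.

\begin{lemma}[Fibers of a Gradient are Flat]\label{lem:flat}
Let $\Phi$ be a smooth function whose Hessian has constant rank near $x_0$. If $w$ is in the kernel of the Hessian at $x_0$, then $\nabla\Phi(x_0+\lambda w)=\nabla\Phi(x_0)$ for all small $\lambda$.
\end{lemma}
\begin{proof}
By the constant rank theorem, $\nabla\Phi$ maps a neighborhood of $x_0$ submersively onto a manifold $\Gamma$, with connected fibers. At every point of the fiber through $x_0$, the image of the Hessian is the tangent space of $\Gamma$ at $\nabla\Phi(x_0)$. The Hessian is symmetric, so its kernel is the orthogonal complement $\mathcal K$ of this fixed space. Thus the fiber has tangent space $\mathcal K$ everywhere, and it is an open subset of $x_0+\mathcal K$.
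\end{proof}

\subsection{Proof of the Lifting Theorem}\label{sec:liftproof}

\thmLift*
\begin{proof}
\textbf{Step 1: Expanding the Registers.} Run the algorithm on $(\X,\Y,\X\Y+t\E)$. Apply Fact~\ref{fact:puiseux} with $\theta=(\X,\Y,\E)$, first to the index of the leaf reached and then to the registers on its path. We get an open box inside $\mathcal O$ and a substitution $t=s^q$ such that, for small $s>0$, all these inputs follow one path. Each register on the path either is identically zero on them, in which case we call it \emph{null}, or has the form
\begin{equation}\label{eq:expand}
g_i=s^{v_i}K_i(\X,\Y,\E,s)
\end{equation}
with $K_i$ analytic and nowhere zero. For each fixed small $s$, the inputs considered form an open set. Replace the null registers by the constant $0$. The remaining reciprocals and square roots have nonzero arguments. So the path becomes a smooth program at every point of this open set, with at most $T$ nonlinear steps.

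\medskip
\noindent\textbf{Step 2: Choosing the Subspace.} Fix any $(\X_0,\Y_0)$ from the box. Let $a(\E)$ be the vector of leading coefficients $a_i(\E)=K_i(\X_0,\Y_0,\E,0)$ of the non-null registers, and let
\[
\Phi(\E,c)=\langle c,a(\E)\rangle.
\]
Choose $(\E_0,c_0)$ at which the Hessian of $\Phi$, in both groups of variables, has maximum rank. This rank is then constant nearby. Let $H$ be the Hessian of $\langle c_0,a\rangle$ at $\E_0$, and let $J$ be the Jacobian of $a$ at $\E_0$. Define
\[
L(\W)=(H\W,J\W)\qquad\text{and}\qquad\N=\ker L.
\]
If $\W\in\N$, then $(\W,0)$ is in the kernel of the Hessian of $\Phi$. Since $\nabla_c\Phi=a$, Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:local}
a(\E_0+\lambda\W)=a(\E_0)\quad\text{for all small }\lambda.
\end{equation}

\medskip
\noindent\textbf{Step 3: Bounding the Codimension.} For fixed small $s$ and $t=s^q$, make the following \emph{affine} change of input variables:
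\[
\X=\X_0+\sqrt t\,\xi,\qquad\Y=\Y_0+\sqrt t\,\eta,\qquad
\Z=\X_0\Y_0+\sqrt t\,(\xi\Y_0+\X_0\eta)+t(\E_0+\zeta).
\]
Then $\Z-\X\Y=t(\E_0+\zeta-\xi\eta)$. By \eqref{eq:expand}, for $(\xi,\eta,\zeta)$ near the origin,
\[
s^{-v_i}g_i=K_i\left(\X_0+\sqrt t\,\xi,\ \Y_0+\sqrt t\,\eta,\ \E_0+\zeta-\xi\eta,\ s\right).
\]
These functions are computed by a smooth program with at most $T$ nonlinear steps. As $s\to0$, their derivatives at the origin converge to those of $a_i(\E_0+\zeta-\xi\eta)$.

Apply Lemma~\ref{lem:deriv} to these rescaled registers with $c=c_0$. Restrict the three directions to $(\xi,0,0)$, $(0,\eta,0)$ and $(0,0,\zeta)$. The resulting forms have rank at most $6T$ and converge to
\[
-\langle\zeta,H(\xi\eta)\rangle-\langle\gamma,J(\xi\eta)\rangle.
\]
So $(\xi,\eta)\mapsto L(\xi\eta)$ has border rank at most $6T$. Lemma~\ref{lem:partial} gives the claimed bound on the rank of $L$, which is the codimension of $\N$.

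\medskip
\noindent\textbf{Step 4: Extending to the Whole Subspace.} Fix $\W\in\N$, and consider the input with $\E=\E_0+\lambda\W$. We prove the following by induction along the path. For every real $\lambda$ and all sufficiently small $s>0$, the input follows the path, null registers are zero, and every other register is a convergent series
\begin{equation}\label{eq:poly}
g_i=s^{v_i}\Big(a_i(\E_0)+\sum_{j\ge1}P_{ij}(\lambda)s^j\Big),
\end{equation}
where the $P_{ij}$ are polynomials.

An input entry, a constant, or a sum or difference of earlier registers is a convergent Laurent series in $s$ whose coefficients are polynomials in $\lambda$. For small $\lambda$ this series agrees with the expansion of Step 1. If the register is null, then all its coefficients vanish for small $\lambda$. Otherwise, for small $\lambda$, the coefficients of order below $v_i$ vanish, and by \eqref{eq:local} the coefficient of order $v_i$ equals $a_i(\E_0)$. These are identities between polynomials, so they hold for all $\lambda$.

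A product with a null factor and the square root of a null register are null, and equal zero. Any other product, reciprocal or square root preserves the form \eqref{eq:poly}. For the last two operations, expand $(1+u)^{-1}$ or $(1+u)^{1/2}$ as a power series. The coefficients remain polynomial because we divide only by the leading coefficient, which is a nonzero constant.

Finally, for small $s$ the register \eqref{eq:poly} has the sign of $a_i(\E_0)$. So every branch is taken as in Step 1. This completes the induction. Taking $\lambda=1$ proves the theorem, with $v=v_i/q$.
\end{proof}

The proof charges only for products, reciprocals and square roots. Theorems~\ref{thm:lra}--\ref{thm:lev} therefore hold even if linear operations and comparisons are free.

\section{Lower Bounds for Relative Error Approximation}\label{sec:apps}

In each application we run the algorithm on the matrix \eqref{eq:gadget} and show that the subspace of Theorem~\ref{thm:lift} must have large codimension. We always choose $\mathcal O$ so that $\norm{\X_0}_2,\norm{\Y_0}_2\le1$. We use one consequence of the theorem repeatedly: \emph{a register that stays bounded as $t\to0$ at $\E_0$ has a limit, and it has the same limit at every $\E\in\E_0+\N$.} We also need the following observation, as in \cite{CDD09}.

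\begin{lemma}[Large Subspaces Contain Spikes]\label{lem:spike}
Let $\N\subseteq\R^{m\times n}$ have codimension $r$, and let $\mathcal I$ be a set of at least $m/2$ row indices. There are $i\in\mathcal I$ and $j$ such that the orthogonal projection $\W$ of $\e_i\e_j^T$ onto $\N$ satisfies $\norm{\e_i\e_j^T-\W}_F^2\le2r/(mn)$.
\end{lemma}
\begin{proof}
The sum of these squared distances over all positions is the trace of the projection onto $\N^\perp$, which is $r$. Average over the positions with $i\in\mathcal I$, of which there are at least $mn/2$.
\end{proof}

\subsection{Low-Rank Approximation}

\thmLRA*
\begin{proof}
Extend the algorithm so that it also computes the diagonal of $\Pb_{\Ub}$. To do so, form $\Ub^T\Ub$ and use it to find a column basis $\Ub'$ of $\Ub$. Then compute $\Ub'(\Ub'^T\Ub')^{-1}$ and take its row-wise inner products with $\Ub'$. This adds $O(m\ell^{\omega-1+\eta})$ operations.

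Let $p=k-1$, $m'=m-p$ and $n'=n-p$. Apply Theorem~\ref{thm:lift} with shape $(m',p,n')$ to the extended algorithm on $\A=\M(\X,\Y,\Z)$. For $i\le m'$, let $\pi_i$ be the limit of the diagonal entry of $\Pb_{\Ub}$ in row $p+i$. It is the same throughout $\E_0+\N$. Since $\sum_i\pi_i\le\ell\le m'/8$, at least half of these rows have $\pi_i\le1/4$.

Apply Lemma~\ref{lem:spike} to these rows to obtain $i$, $j$ and $\W$, and let $\rho=\norm{\e_i\e_j^T-\W}_F$. For $\lambda>0$, take
\[
\E=\E_0+\lambda\W=\lambda\e_i\e_j^T+\Gb,\qquad\text{where }\norm{\Gb}_F\le\lambda\rho+\norm{\E_0}_F.
\]
By \eqref{eq:gadget}, $\A$ is within Frobenius distance $t\norm{\Gb}_F$ of a matrix of rank at most $p+1=k$. So
\[
\norm{\A-\A_k}_F\le t\norm{\Gb}_F.
\]
By \eqref{eq:schur}, $\A$ maps a vector of norm at most $2$ to $(\mathbf0,t\E\e_j)$. Therefore
\[
\norm{\A-\Pb_{\Ub}\A}_2\ge\frac t2\Big(\lambda\norm{(\I-\Pb_{\Ub})\e_{p+i}}_2-\norm{\Gb}_F\Big).
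\]
Insert both bounds into the guarantee, divide by $t$ and let $t\to0$. This gives
\[
\lambda\sqrt{1-\pi_i}\le(2C+1)\norm{\Gb}_F\le3C\left(\lambda\rho+\norm{\E_0}_F\right).
\]
Letting $\lambda\to\infty$ yields $\rho^2\ge1/(12C^2)$, and so $r\ge m'n'/(24C^2)$. By Theorem~\ref{thm:lift}, the extended algorithm has cost $\Omega(\MM(m',p,n')/(C^2\log(mn)))$. Finally, $m'\ge m/2$, $p\ge k/2$ and $n'\ge n/2$.
\end{proof}

\subsection{Regression}

\thmReg*
\begin{proof}
Let $p=\lfloor d/2\rfloor$ and $m=n-p\ge p$. By padding with zero columns, we may assume that $\A$ has $2p$ columns and $\B$ has $p$ columns. Apply Theorem~\ref{thm:lift} with shape $(m,p,2p)$ to the input $[\A\ \B]=\M(\X,\Y,\Z)$. Split $\E=[\F\ \Gb]$ and $\Y_0=[\Y_1\ \Y_2]$ into blocks of $p$ columns. Choose $\mathcal O$ so that, in $\E_0=[\F_0\ \Gb_0]$, the block $\F_0$ has full column rank.

For a candidate solution with $p\times p$ blocks $\V'$ and $\V$, let $\mathbf D=\V'+\Y_1\V-\Y_2$. Then
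\[
\A\begin{bmatrix}\V'\\\V\end{bmatrix}-\B=\begin{bmatrix}\mathbf D\\\X_0\mathbf D+t(\F\V-\Gb)\end{bmatrix}.
\]
Multiplying on the left by $[-\X_0\ \I]$, whose norm is at most $2$, shows that this residual has norm at least $\frac t2\norm{\F\V-\Gb}_F$. Choosing $\V'$ so that $\mathbf D=\mathbf0$ makes its norm exactly $t\norm{\F\V-\Gb}_F$. Hence the lower block $\widetilde\V$ of the output satisfies
\begin{equation}\label{eq:reg}
\norm{\F\widetilde\V-\Gb}_F\le2C\min_{\V}\norm{\F\V-\Gb}_F.
\end{equation}
Since $\F_0$ has full column rank, $\widetilde\V$ stays bounded at $\E_0$. So it has a common limit $\V_0$ throughout $\E_0+\N$, and \eqref{eq:reg} holds there with $\V_0$ in place of $\widetilde\V$.

Pick a real $\mu$ that is not an eigenvalue of $\V_0$, and suppose that $r<mp$. The matrices $[\F\ \ \mu\F]$ form a space of dimension $mp$, so $\N$ contains a nonzero one. At $\E_0+\lambda[\F\ \ \mu\F]$, the choice $\V=\mu\I$ in \eqref{eq:reg} gives
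\[
\norm{\F_0\V_0-\Gb_0+\lambda\F(\V_0-\mu\I)}_F\le2C\norm{\mu\F_0-\Gb_0}_F.
\]
This fails for large $\lambda$, because $\F(\V_0-\mu\I)\ne\mathbf0$. Thus $r\ge mp$, which is half the dimension of $\R^{m\times2p}$. The bound follows from Theorem~\ref{thm:lift}.
\end{proof}

\subsection{Leverage Scores}

\thmLev*
\begin{proof}
Let $p=\lfloor d/2\rfloor$, $m=n-p$ and $e=d-p$. Apply Theorem~\ref{thm:lift} with shape $(m,p,e)$ to $\A=\M(\X,\Y,\Z)$. The estimates are nonnegative and sum to at most $Cd$. So at least half of the last $m$ rows have limiting estimate at most $2Cd/m\le4Cd/n$. For every $\E\in\E_0+\N$, the true scores of these rows are then at most $4C^2d/n+o(1)\le1/2+o(1)$.

Apply Lemma~\ref{lem:spike} to these rows, and let $\rho=\norm{\e_i\e_j^T-\W}_F$. Suppose that $\rho^2<1/2$. As $\W$ is an orthogonal projection of $\e_i\e_j^T$, we have $\W_{ij}=\norm{\W}_F^2=1-\rho^2$. Take $\E=\E_0+\lambda\W$. By \eqref{eq:schur}, the column span of $\A$ contains $(\mathbf0,\E\e_j)$. So for every $t>0$, row $p+i$ has score at least $\E_{ij}^2/\norm{\E}_F^2$. As $\lambda\to\infty$ this tends to $1-\rho^2>1/2$, a contradiction. Hence $r\ge me/4$, and Theorem~\ref{thm:lift} gives the bound.
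\end{proof}

\section{Lower Bound for the Smallest Singular Value}\label{sec:rank}

We now prove Theorem~\ref{thm:rank}. Let $p=\lfloor d/2\rfloor$, $e=d-p$ and $m=n-p\ge e$. The $n\times d$ matrix $\M(\X,\Y,\Z)$ has full column rank exactly when the $m\times e$ matrix $\Z-\X\Y$ does.

The idea is to sweep a hyperplane $\langle\Sb,\Z\rangle=\text{const}$ through the set of accepted $\Z$. We show that the Euler characteristic of the swept part jumps when the hyperplane passes $\X\Y$. By additivity, some computation path is responsible for a jump. Morse theory then shows that $\langle\Sb,\X\Y\rangle$ is close to a critical value of a function that is cheap to compute, and we differentiate this critical value three times.

\medskip
\noindent\textbf{Section Roadmap.} Section~\ref{sec:jump} computes the jump, and Section~\ref{sec:critical} turns it into a bound on border rank.

\subsection{A Jump in the Euler Characteristic}\label{sec:jump}

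Let $\Theta$ be a nonempty open box of triples $\theta=(\X,\Y,\Sb)$, with $\Sb\in\R^{m\times e}$, on which $\norm{\X\Y}_F<1/2$ and $\sigma_{\min}(\Sb)>1$. Let $h(\theta)=\langle\Sb,\X\Y\rangle$, and let $\mathcal F$ be the set of $\Z$ for which $\Z-\X\Y$ has full column rank.

\begin{lemma}[The Jump]\label{lem:jump}
For $\theta\in\Theta$ and $\epsilon\in(0,1/2)$, let
$\mathcal B^\pm=\{\Z:\norm{\Z}_F\le1,\ \langle\Sb,\Z\rangle\le h(\theta)\pm\epsilon\}$.
Then $\chi(\mathcal F\cap\mathcal B^+)\ne\chi(\mathcal F\cap\mathcal B^-)$.
\end{lemma}
\begin{proof}
Let $\Gr(j,b)$ be the set of $j$-dimensional subspaces of $\R^b$, represented by their projection matrices. Reduced echelon form partitions it into copies of Euclidean spaces. This shows that $\chi(\Gr(j,b))$ is the Gaussian binomial coefficient $\binom bj_q$ at $q=-1$. The $q$-binomial theorem gives
\[
\sum_{j=0}^b(-1)^jq^{j(j-1)/2}\binom bj_q=\prod_{i=0}^{b-1}(1-q^i),
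\]
which is $1$ if $b=0$ and is $0$ otherwise. So, with $\mu_j=(-1)^{j(j+1)/2}$, the sum $\sum_j\mu_j\chi(\Gr(j,b))$ is the indicator that $b=0$. Define
\[
\mathcal J_j^\pm=\{(\Z,\mathcal U)\in\mathcal B^\pm\times\Gr(j,e):\ \mathcal U\subseteq\ker(\Z-\X\Y)\}.
\]
Applying Fact~\ref{fact:euler} to the projection onto $\Z$, with $b=\dim\ker(\Z-\X\Y)$, we get
\[
\chi(\mathcal F\cap\mathcal B^\pm)=\sum_{j=0}^e\mu_j\,\chi(\mathcal J_j^\pm).
\]

Now project $\mathcal J_j^\pm$ onto $\mathcal U$. Each fiber is compact and convex, so its Euler characteristic is $1$ unless it is empty. Every fiber of $\mathcal J_j^+$ contains $\Z=\X\Y$. If $j<e$, choose a unit vector $\mathbf v\perp\mathcal U$ and let
\[
\Z=\X\Y-\frac{\Sb\mathbf v\mathbf v^T}{2\norm{\Sb\mathbf v}_2}.
\]
Then $\norm{\Z}_F\le1$ and $\langle\Sb,\Z\rangle=h(\theta)-\norm{\Sb\mathbf v}_2/2<h(\theta)-\epsilon$. So the fiber of $\mathcal J_j^-$ is also nonempty, and $\chi(\mathcal J_j^+)=\chi(\mathcal J_j^-)$. For $j=e$, the set $\mathcal J_e^+$ is a point and $\mathcal J_e^-$ is empty. The two Euler characteristics therefore differ by $\mu_e=\pm1$.
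\end{proof}

\subsection{From the Jump to Matrix Multiplication}\label{sec:critical}

\thmRank*
\begin{proof}
An estimate of $\sigma_{\min}(\A)$ is zero exactly when $\A$ is rank deficient. A vector $\x$ as in the statement has $\A\x=\mathbf0$ in exactly the same case, and this can be tested in $O(nd)$ operations. So it suffices to consider a rank test of cost $T$, run on $\M(\X,\Y,\Z)$. Let $T'=T+nd$.

\medskip
\noindent\textbf{Step 1: Reducing to Compact Sets.} First remove reciprocals, by storing each register as a fraction $f/g$ with $g>0$. Use the usual rules for sums and products, together with $(f/g)^{-1}=fg/f^2$ and $\sqrt{f/g}=\sqrt{fg}/g$. This increases the cost by a constant factor.

On each accepting path, introduce a variable $u_j$ for the $j$th square root. All registers on the path become polynomials in $(\X,\Y,\Z,u)$. Add the constraints $u_j\ge0$ and $u_j^2=f_j(\X,\Y,\Z,u_1,\dots,u_{j-1})$, where $f_j$ is the radicand. Add also the sign conditions of the path and the constraint $\norm{\Z}_F^2\le1$. For fixed $(\X,\Y)$, the solutions $x=(\Z,u)$ project bijectively onto the $\Z$ in the unit ball that follow this path.

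Expand each strict sign condition using $\mathbf 1[f>0]=\mathbf 1[f\ge0]-\mathbf 1[f=0]$, and write each equation as two inequalities. The indicator of the solution set becomes an integer combination of indicators of sets
\[
\mathcal W=\{x:\ b_j(\X,\Y,x)\ge0\text{ for all }j\}.
\]
Over all paths, finitely many systems $(b_j)$ arise. Each has $O(T')$ polynomials, which can be computed together in $O(T')$ operations. Each retains the ball constraint and the square root constraints. By Lemma~\ref{lem:jump} and Fact~\ref{fact:euler}, for every $\theta\in\Theta$ and $\epsilon\in(0,1/2)$, one of these systems satisfies
\begin{equation}\label{eq:jumpW}
\chi\big(\mathcal W\cap\{\langle\Sb,\Z\rangle\le h(\theta)+\epsilon\}\big)\ne
\chi\big(\mathcal W\cap\{\langle\Sb,\Z\rangle\le h(\theta)-\epsilon\}\big).
\end{equation}

\medskip
\noindent\textbf{Step 2: Finding a Critical Point.} For this system and $\delta>0$, define the $C^3$ functions
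\[
Q=\sum_j\min(b_j,0)^4\qquad\text{and}\qquad F_\delta(\theta,x)=\langle\Sb,\Z\rangle+Q/\delta.
\]
Fix $\theta$ and a level $y$, and let $\mathcal K_\delta=\{x:F_\delta(\theta,x)\le y\}$. This set is compact. Indeed, the penalty for the ball constraint bounds $\Z$. Then $Q$ is bounded, and the penalties for the square root constraints bound $u_1,u_2,\dots$ in turn. As $\delta\to0$, the sets $\mathcal K_\delta$ decrease to $\mathcal K_0=\mathcal W\cap\{\langle\Sb,\Z\rangle\le y\}$.

We claim that $\chi(\mathcal K_\delta)=\chi(\mathcal K_0)$ for all small $\delta$. By Fact~\ref{fact:euler}, $\chi(\mathcal K_\delta)$ is constant on some interval $(0,\delta_1]$. Consider the set of pairs $(x,\delta)$ with $0\le\delta\le\delta_1$ and $x\in\mathcal K_\delta$. Projecting onto $\delta$ and using $\chi((0,\delta_1])=0$ shows that its Euler characteristic is $\chi(\mathcal K_0)$. Projecting onto $x$ shows that it is $\chi(\mathcal K_{\delta_1})$, because each fiber over $\mathcal K_{\delta_1}$ is a nonempty compact interval. This proves the claim.

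By \eqref{eq:jumpW}, for all small $\delta$ the sublevel sets of $F_\delta(\theta,\cdot)$ at the levels $h(\theta)\pm\epsilon$ are not homotopy equivalent. If there were no critical value in $[h(\theta)-\epsilon,h(\theta)+\epsilon]$, gradient flow would deformation retract one onto the other \cite[Theorem 3.1]{Mil63}. So there is $\delta_0>0$ such that
\begin{equation}\label{eq:crit}
\text{for all }\delta\in(0,\delta_0),\quad F_\delta(\theta,\cdot)\text{ has a critical value within }\epsilon\text{ of }h(\theta).
\end{equation}

\medskip
\noindent\textbf{Step 3: Making the Choices Smooth.} Statement \eqref{eq:crit} is first-order. We may therefore choose a system and a value $\delta_0$ for which it holds as semialgebraic functions of $(\theta,\epsilon)$. Apply Fact~\ref{fact:puiseux} and shrink $\Theta$. Then for all small $\epsilon$ the system is a fixed one, and $\delta_0>\epsilon^\nu$ for a fixed integer $\nu$. Set $\delta=\epsilon^\nu$.

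Next choose, semialgebraically in $(\theta,\epsilon)$, a critical point $x_\epsilon(\theta)$ whose value $h_\epsilon(\theta)=F_\delta(\theta,x_\epsilon(\theta))$ is within $\epsilon$ of $h(\theta)$. Apply Fact~\ref{fact:puiseux} to the coordinates of $x_\epsilon$ and to $h_\epsilon-h$. On a smaller box, $x_\epsilon$ is analytic in $\theta$ for all small $\epsilon=s^q$. Moreover, $h_\epsilon-h$ either is zero or equals $s^vK(\theta,s)$ with $K$ analytic and nowhere zero. In the second case $v>0$, because $|h_\epsilon-h|\le\epsilon$. So at any fixed $\theta$ in this box,
\begin{equation}\label{eq:converge}
D^3h_\epsilon(\theta)\to D^3h(\theta)\quad\text{as }\epsilon\to0.
\end{equation}

\medskip
\noindent\textbf{Step 4: Differentiating the Critical Value.} Fix a small $\epsilon$. Write $F=F_\delta$ and $\Psi(\theta)=(\theta,x_\epsilon(\theta))$, so that $h_\epsilon=F\circ\Psi$. Call a vector \emph{vertical} if its $\theta$-component is zero. Since $x_\epsilon(\theta)$ is critical, $DF(\Psi(\theta))[w]=0$ for all vertical $w$ and all $\theta$. Differentiating in a direction $\alpha$ gives $D^2F[D\Psi\,\alpha,w]=0$.

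The second and third derivatives of $\Psi$ are vertical. So in the chain rule for the third derivative of $F\circ\Psi$, all terms but one vanish:
\[
D^3h_\epsilon[\alpha,\beta,\gamma]=D^3F[D\Psi\,\alpha,\ D\Psi\,\beta,\ D\Psi\,\gamma].
\]
The function $F$ is computed from $(\theta,x)$ by a smooth program with $O(T')$ nonlinear steps. By Lemma~\ref{lem:deriv}, $D^3h_\epsilon$ has rank $O(T')$. By \eqref{eq:converge}, $D^3h$ has border rank $O(T')$. But
\[
D^3h[(\xi,0,0),(0,\eta,0),(0,0,\zeta)]=\langle\zeta,\xi\eta\rangle.
\]
Hence $\MM(n,d,d)=O(\MM(m,p,e))=O(T+nd)$.
\end{proof}

\section{Separations Between Randomized and Deterministic Algorithms}\label{sec:sep}

\corSep*
\begin{proof}
For the first item, the randomized algorithm outputs $\A\Sb$ for a subsampled randomized Hadamard transform $\Sb$ \cite{BG13}. By \eqref{eq:bini}, the main term in Theorem~\ref{thm:lra} is at least $n^{(2+\kappa)\omega/3-o(1)}$. For small enough $\eta$ the subtracted term is of lower order, because
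\[
\frac{(2+\kappa)\omega}3-\big(1+\kappa(\omega-1)\big)=(1-\kappa)\left(\frac{2\omega}3-1\right)>0.
\]

For the second item, the same transform reduces the number of rows to $d\log^{O(1)}n$ in $O(nd\log n)$ operations. Regression and leverage score estimation then take $(nd+d^\omega)n^{o(1)}$ operations \cite{Sar06,CW13,DMMW12}.

With constant probability the sketch is a subspace embedding, and then it has the same kernel as $\A$. To test the rank, compute the kernel of the sketch. If it is trivial, report full rank. Otherwise pick a nonzero $\x$ in it, and report rank deficiency if $\A\x=\mathbf0$. If $\A\x\ne\mathbf0$, start again. This test never errs and takes $O(1)$ rounds in expectation. See \cite{CCKW22} for sharper randomized bounds.

For $n=\lceil d^{\omega-1}\rceil$ we have $nd=\Theta(d^\omega)$, so all three randomized costs are $(nd)^{1+o(1)}$. By \eqref{eq:bini},
\[
\MM(n,d,d)\ge d^{(\omega+1)\omega/3}=\Omega\left((nd)^{(\omega+1)/3}\right).
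\]
Since $\omega>2$ we have $n/d\to\infty$, and Theorems~\ref{thm:reg}, \ref{thm:lev} and \ref{thm:rank} give the lower bounds.

Finally, each of the three problems can be solved exactly using a constant number of products with dimensions $n,d,d$, together with elimination on $\A^T\A$. This costs $nd^{\omega-1+o(1)}$, which is $(nd)^{1+o(1)}$ if $\omega=2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that deterministic algorithms for low-rank approximation, multiple-response regression, leverage scores and the smallest singular value must pay for the matrix products that sketching avoids. For the three problems on tall matrices our bounds have the optimal exponent, and almost linear time randomized algorithms can be derandomized at all aspect ratios if and only if $\omega=2$. Several questions remain.

\begin{enumerate}
\item Can $\norm{\A}_2$ be approximated to relative error $\epsilon$ deterministically in $o(n^\omega)$ time, as asked in \cite{BDM24}? Our model cannot rule this out. After dividing by the largest entry magnitude, a tree can locate every entry to within $\epsilon/(2n)$ using $O(n^2\log(n/\epsilon))$ operations, and store the answer at the leaf. A lower bound would have to use a different model or a hardness assumption.
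\item Does Theorem~\ref{thm:reg} hold for a single response vector? Theorem~\ref{thm:rank} covers the homogeneous problem of minimizing $\norm{\A\x}_2$ over unit vectors, and any solver that reports rank deficiency, but not an arbitrary least squares solver.
\item Is there a deterministic low-rank approximation algorithm that matches Theorem~\ref{thm:lra} for all $k$? Frequent Directions uses many small products instead of one rectangular product, which may cost polynomially more.
\item Do similar separations hold for inputs of bounded precision, assuming that integer matrix products cannot be verified deterministically in almost quadratic time?
\end{enumerate}

\end{document}
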